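# A one-page analysis of adaptive submodular ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navidi, Kambadur and Nagarajan proved that a greedy algorithm is an $O(\log(1/\epsilon)+\log m)$-approximation for adaptive submodular ranking. We give a short, self-contained proof for the same algorithm in full generality. It follows one random variable: the highest price per unit of gain that the algorithm pays during its run. The algorithm's expected cost is at most $1+\ln(1/\epsilon)+\log_2 m$ times the expected peak price, and the expected peak price is at most four times the optimum. The leading constant drops from 300 to 4, which is tight for this algorithm.

## 1. The theorem

An instance of *adaptive submodular ranking* has a finite set $U$ of elements with costs $c(e)>0$, and $m$ scenarios. Scenario $i$ has

- a probability $p_i$;
- a monotone submodular function $f_i:2^U\to[0,1]$ with $f_i(\emptyset)=0$ and $f_i(U)=1$;
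- a feedback value $r_i(e)$ for each $e\in U$.

A hidden scenario $I$ is drawn from $p$. A *policy* is a decision tree that selects elements one at a time and observes $r_I(e)$ after selecting $e$. It pays for its selections until the selected set $A$ *covers* $I$, meaning $f_I(A)=1$. It must cover every scenario, but need not know when this has happened. Let $\mathrm{OPT}$ be the least expected cost of a policy.

Let $\epsilon$ be the smallest positive value of $f_i(A\cup\{e\})-f_i(A)$ over all $i,A,e$. We use only the consequence that $f_i(A)<1$ implies $1-f_i(A)\ge\epsilon$.

**The algorithm** (Algorithm 1 of [NKN]). At a node $v$ of the algorithm's decision tree, let $A_v$ be the set already selected. Let $H_v$ be the set of *live* scenarios: those that agree with all feedback so far and are not yet covered. For each element $e$, let $b_v(e)$ be a most frequent value of $r_i(e)$ over $i\in H_v$, counted without weights. The *gain* of $e$ for a scenario $i\in H_v$ is

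$$
g_v(i,e)=\mathbf 1[r_i(e)\ne b_v(e)]+\frac{f_i(A_v\cup\{e\})-f_i(A_v)}{1-f_i(A_v)}.
$$

While $H_v\neq\emptyset$, the algorithm selects an element $e_v\notin A_v$ that maximizes $\sum_{i\in H_v}p_i\,g_v(i,e)/c(e)$. Ties are broken by any fixed rule. This takes polynomial time, given value oracles for the $f_i$. Let $\mathrm{ALG}$ be the algorithm's expected cost.

**Theorem.** *Let $L=1+\ln(1/\epsilon)+\log_2 m$. Then $\mathrm{ALG}\le 4L\cdot\mathrm{OPT}$.*

## 2. Previous proofs and what is new

**The general theorem.** Navidi, Kambadur and Nagarajan [NKN, Theorem 2.1] proved the bound $O(L)$, and their proof gives $300L$. Following Im, Nagarajan and van der Zwaan [INZ], they cut time into doubling phases. In each phase they classify the algorithm's states as good, okay or bad, and bound the total gain from both sides. This gives a recurrence between the probabilities that the algorithm and the optimum are unfinished, which they then sum.

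**Later simplifications.** The simplest analyses I know in adaptive settings treat related problems or special cases.

- Al-Thani, Cui and Nagarajan [ACN] prove a ratio of $4(1+\ln Q)$ for covering an integer-valued adaptive-submodular function with goal value $Q$. They suggest that their method may also improve the constant in [NKN].
- Zhuo and Nagarajan [ZN] use that method to obtain $8(1+\ln m)$ for optimal decision tree, a special case of our problem.
- Szyfelbein [S] gives a simple recursive $7.3\log_2 m$-approximation for optimal decision tree with uniform probabilities, using maximum coverage as a subroutine.

The method of [ACN, ZN] replaces phases by continuous time. It defines a score at each time, and bounds its mean from below by comparison with the optimum at a rescaled time. It also bounds every tail integral of the score from above. A double integral then gives an inequality with $\mathrm{ALG}$ on both sides, and the rescaling is tuned to finish.

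**Without feedback.** Feige, Lovász and Tetali [FLT] analysed greedy min-sum set cover by assigning prices and comparing histograms. Azar and Gamzu [AG] extended this to submodular ranking with unit costs, obtaining $4(2+\ln(1/\epsilon))$. Their histograms list the algorithm's steps in order, which uses the fact that the solution is a single sequence.

**What is new.** We compare both $\mathrm{ALG}$ and $\mathrm{OPT}$ with the *peak price* $P$ on the realized path:

$$
\mathrm{ALG}\le L\cdot\mathbb E[P],\qquad \mathbb E[P]\le4\cdot\mathrm{OPT}.
$$

The two inequalities are proved independently, and the second involves neither $m$ nor $\epsilon$. For the second, we cut the algorithm's tree where the price first exceeds a threshold. The proofs in [NKN, ACN, ZN] instead cut it at a given time.

As a result, the algorithm's elapsed time never appears. We need no phases, classes of states, tail bounds on the gain, recurrence, double integral or histogram. That machinery is replaced by one line of accounting, (3) below, and by the last paragraph of the proof of Lemma 2.

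The local ingredients are known, and we prove them in full. Prices come from [FLT, AG]. Inequality (2) combines the halving argument of [NKN] with a bound of [AG]. The set $S$ in Lemma 2 is the "stem" of [NKN]. Stopping at a first crossing is the classical device behind the maximal inequalities of Kolmogorov and Doob.

Section 3 is the whole proof. Section 4 contains by-products that the theorem does not need.

## 3. The proof

The nodes at which a given scenario is live form a path from the root, and the scenario pays exactly for the elements selected at those nodes. Nodes with $\Pr[I\in H_v]=0$ contribute nothing, so we ignore them.

Define the mean gain and the *price* at $v$ by

$$
\bar g_v(e)=\mathbb E[\,g_v(I,e)\mid I\in H_v\,],\qquad \pi_v=\frac{c(e_v)}{\bar g_v(e_v)}.
$$

Elements of $A_v$ have gain zero. By submodularity, each live scenario has positive gain from some element. So $\pi_v$ is finite, and the greedy rule says that

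$$
\bar g_v(e)\le c(e)/\pi_v\qquad\text{for all }e\in U. \tag{1}
$$

The *peak price* is the random variable $P=\max\{\pi_v: I\in H_v\}$.

**Lemma 1.** $\mathrm{ALG}\le L\cdot\mathbb E[P]$.

*Proof.* We first show that each scenario $i$ collects total gain at most $L$:

$$
\sum_{v:\,i\in H_v}g_v(i,e_v)\le L. \tag{2}
$$

Whenever $r_i(e_v)\ne b_v(e_v)$, at most half of $H_v$ agrees with the feedback $r_i(e_v)$, and $i$ itself does. So the indicator terms sum to at most $\log_2m$. Next, let $1=u_1\ge\dots\ge u_k\ge\epsilon$ be the values of $1-f_i(A_v)$ at the successive nodes where $i$ is live. Since $1-y\le\ln(1/y)$, the remaining terms sum to

$$
1+\sum_{j<k}\Big(1-\frac{u_{j+1}}{u_j}\Big)\le1+\sum_{j<k}\ln\frac{u_j}{u_{j+1}}\le 1+\ln\frac1\epsilon .
$$

This proves (2). Since $c(e_v)=\pi_v\,\bar g_v(e_v)$,

$$
\mathrm{ALG}=\sum_v\Pr[I\in H_v]\,c(e_v)=\mathbb E\Big[\sum_{v:\,I\in H_v}\pi_v\,g_v(I,e_v)\Big]\le L\cdot\mathbb E[P]. \tag{3}
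$$

∎

**Lemma 2.** *Let $C$ be the random cost of any policy $T$. Then $\Pr[P>2x]\le2\Pr[C>x]$ for all $x>0$.*

*Proof.* Fix a node $v$ of the algorithm's tree. Simulate $T$, answering each selected element $e$ with $b_v(e)$. Stop when $T$ has no next element, or when the next element would take the total cost above $x$. The set $S$ of selected elements costs at most $x$.

Let $i\in H_v$ be a scenario that $T$ covers at cost at most $x$. We claim that

$$
\sum_{e\in S}g_v(i,e)\ge1. \tag{4}
$$

If $r_i(e)\neq b_v(e)$ for some $e\in S$, the indicator gives (4). Otherwise the simulation follows the run of $T$ on $i$, so it cannot stop before $i$ is covered. Then $f_i(A_v\cup S)=1$, and submodularity gives

$$
\sum_{e\in S}\big(f_i(A_v\cup\{e\})-f_i(A_v)\big)\ge1-f_i(A_v),
$$

which again implies (4). Gains are nonnegative, so (4) and (1) yield

$$
\Pr[\,C\le x\mid I\in H_v\,]\le\sum_{e\in S}\bar g_v(e)\le\frac{x}{\pi_v}. \tag{5}
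$$

Now take the nodes $v$ that have price above $2x$ and have no proper ancestor with price above $2x$. Their events $\{I\in H_v\}$ partition the event $\{P>2x\}$. By (5), conditioned on any one of them, $C>x$ has probability at least $1/2$. Hence $\Pr[C>x]\ge\frac12\Pr[P>2x]$. ∎

*Proof of the Theorem.* Apply Lemma 2 to an optimal policy:

$$
\mathbb E[P]=2\int_0^\infty\Pr[P>2x]\,dx\le4\int_0^\infty\Pr[C>x]\,dx=4\cdot\mathrm{OPT}.
$$

Lemma 1 now gives $\mathrm{ALG}\le4L\cdot\mathrm{OPT}$. ∎

## 4. By-products

### 4.1 Optimal decision tree

In this problem there are $m\ge2$ scenarios, any two of which differ in their feedback on some element. A set covers $i$ if it distinguishes $i$ from all other scenarios. Costs, probabilities and the number of feedback values are arbitrary.

With a different gain, the proof above improves the ratio $8(1+\ln m)$ of [ZN].

**Proposition 3.** *The greedy algorithm with gain*

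$$
g_v(i,e)=\log_2\frac{|H_v|}{|\{j\in H_v:r_j(e)=r_i(e)\}|}
$$

*has approximation ratio at most $4\log_2m<5.78\ln m$ for optimal decision tree.*

*Proof.* This gain is nonnegative, vanishes on $A_v$, and is positive on some element for each live scenario. So (1) holds, and it remains to check (2) and (4). The sum in (2) telescopes to $\log_2m$, which takes the place of $L$.

For (4), an element with $r_i(e)\ne b_v(e)$ has gain at least 1. If $S$ has no such element, then $S$ covers $i$, as before. Put $h=|H_v|\ge2$, and let $k_e$ be the number of scenarios in $H_v$ that $e$ distinguishes from $i$. Then $\sum_{e\in S}k_e\ge h-1$. Bernoulli's inequality gives $1-k_e/h\le(1-1/h)^{k_e}$, so

$$
\sum_{e\in S}g_v(i,e)=-\sum_{e\in S}\log_2\Big(1-\frac{k_e}h\Big)\ge\log_2\Big(1+\frac1{h-1}\Big)^{h-1}\ge1.
$$

∎

### 4.2 Routing

In *adaptive submodular routing*, the elements and a root $s$ are distinct points of a metric space with distance $d$. A policy pays the length of its walk from $s$ until $I$ is covered.

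As in [NKN], assume a $(\rho,\sigma)$-algorithm for *submodular orienteering*. Given a monotone submodular function and a budget $B$, it returns a tour through $s$ of length at most $\sigma B$. The value of this tour is at least $1/\rho$ times that of every tour through $s$ of length at most $B$.

The routing theorem of [NKN] obtains ratio $O(\rho\sigma L)$ with an algorithm that works in phases. Our proof gives the same guarantee for a greedy algorithm without phases.

**Proposition 4.** *Given a $(\rho,\sigma)$-algorithm for submodular orienteering, adaptive submodular routing has a $16\rho\sigma L$-approximation that calls it polynomially many times.*

*Proof.* Extend the gain to sets:

$$
g_v(i,S)=\mathbf 1[r_i(e)\ne b_v(e)\text{ for some }e\in S]+\frac{f_i(A_v\cup S)-f_i(A_v)}{1-f_i(A_v)}.
$$

Both terms are monotone and submodular in $S$, and hence so is the conditional mean $\bar g_v(S)$.

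At node $v$, run the orienteering algorithm on $\bar g_v$ with a sequence of budgets. Start at $2\min_e d(s,e)$ and keep doubling until the budget is at least $2\sum_e d(s,e)$. Traverse the returned tour with the least ratio of length to mean gain, and call that ratio $\pi_v$. Each chosen tour visits a new element, so there are at most $|U|$ rounds.

For nonempty $S$, let $\ell(S)$ be the length of a shortest tour through $s$ and $S$. One of the budgets lies in $[\ell(S),2\ell(S)]$, so in place of (1) we have

$$
\bar g_v(S)\le2\rho\sigma\,\ell(S)/\pi_v.
$$

This also holds for $S=\emptyset$, with $\ell(\emptyset)=0$.

Lemma 1 holds with tours in place of elements. The only change is that the first equality in (3) becomes "$\le$", since $I$ may be covered in the middle of a tour.

In Lemma 2, the simulated walk has length at most $x$, so $\ell(S)\le2x$. The same two cases give $g_v(i,S)\ge1$ in place of (4). Thus (5) becomes

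$$
\Pr[\,C\le x\mid I\in H_v\,]\le\bar g_v(S)\le4\rho\sigma x/\pi_v.
$$

So Lemma 2 holds for $P/(4\rho\sigma)$, and $\mathbb E[P]\le16\rho\sigma\cdot\mathrm{OPT}$. ∎

### 4.3 The constant 4 is tight

The following instance combines the standard bad examples for greedy min-sum set cover (see [FLT]) and greedy weighted set cover.

**Proposition 5.** *The Theorem is false with any constant smaller than 4.*

*Proof.* Fix integers $N\ge2$ and $Q\ge1$. Write $\lambda_n=1+\frac12+\dots+\frac1n$. Put $h_k=1/k^2$ for $k\le N$, and $h_{N+1}=0$.

The scenarios are the pairs $(j,k)$ with $1\le j\le k\le N$, and $(j,k)$ has weight $h_k-h_{k+1}$. We leave the weights unnormalized, which affects neither the algorithm nor the ratio. All feedback values are equal. There are two kinds of elements:

- for each $j$, a *column* of cost 1;
- for each $k$, a *row* of $Q$ separate pieces with costs $d_k/Q,\dots,d_k/2,d_k$, where $d_k=k(h_k-h_{k+1})/h_k$.

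Let $f_{(j,k)}(A)$ be 1 if $A$ contains column $j$, and otherwise the fraction of the pieces of row $k$ that lie in $A$. This is a nonnegative additive function truncated at 1, so it is monotone and submodular. Also $\epsilon=1/Q$.

Selecting the columns in order shows that $\mathrm{OPT}\le\sum_j jh_j=\lambda_N$.

With ties broken in favour of rows, the algorithm selects the rows in order, cheapest piece first. To see this, suppose the rows before $k$ are complete and $q$ pieces of row $k$ remain. The cheapest of them has greedy score

$$
\frac{k(h_k-h_{k+1})/q}{d_k/q}=h_k.
$$

A piece of a later row $k'$ scores at most $h_{k'}<h_k$, and column $j$ scores $h_{\max(j,k)}\le h_k$.

Row $k$ costs $d_k\lambda_Q$ in total, and $d_k=2-O(1/k)$ for $k<N$. While this row is being selected, the live weight is

$$
kh_k+\sum_{j=k+1}^Nh_j\ge\frac2{k+1}-\frac1N.
$$

Summing over $k<N$ gives $\mathrm{ALG}\ge\lambda_Q\,(4\ln N-O(1))$. Hence

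$$
\mathrm{ALG}/\mathrm{OPT}\ge\lambda_Q\,\big(4-O(1/\ln N)\big).
$$

For fixed $N$, we have $\lambda_Q/L\to1$ as $Q\to\infty$. Taking $N$ large proves the claim. ∎

## References

[ACN] H. Al-Thani, Y. Cui and V. Nagarajan. Minimum cost adaptive submodular cover. arXiv:2208.08351.

[AG] Y. Azar and I. Gamzu. Ranking with submodular valuations. *SODA* 2011. arXiv:1007.2503.

[FLT] U. Feige, L. Lovász and P. Tetali. Approximating min sum set cover. *Algorithmica* 40, 2004.

[INZ] S. Im, V. Nagarajan and R. van der Zwaan. Minimum latency submodular cover. arXiv:1110.2207.

[NKN] F. Navidi, P. Kambadur and V. Nagarajan. Adaptive submodular ranking and routing. *Operations Research* 68, 2020. arXiv:1606.01530. Preliminary version in *IPCO* 2017.

[S] M. Szyfelbein. Simpler logarithmic approximation algorithms for the optimal decision tree and adaptive set cover. arXiv:2604.12036, 2026.

[ZN] Z. Zhuo and V. Nagarajan. A simple approximation algorithm for optimal decision tree. arXiv:2505.15641, 2025.
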